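\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bez}{\operatorname{Bez}}
\newcommand{\Jac}{\operatorname{Jac}}
\newenvironment{pf}{\par\noindent{\it Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Classification of generalized Sklyanin algebras\\ and their integrable systems}
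\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Point fusion in the elliptic Schlesinger system gives Poisson algebras that have the shape of the Sklyanin algebra, with each of the four generators replaced by a vector. We classify all nondegenerate Poisson algebras of this shape, with any number of generators. No curve, Lax operator or $r$-matrix is assumed. Every such algebra carries a completely integrable system with linear Hamiltonians and is a product of simple algebras. The simple algebras form exactly two infinite series. The first is given by the fusion of $n$ points, and we write its structure constants for all $n$. The second is of reflection type and is given by Bezoutians.
\end{abstract}

\section{Introduction}

In \cite{Ch} Chernyakov fused two and three marked points of the elliptic Schlesinger system for $2\times2$ matrices. He obtained Lax operators with a pole of order two and three and computed the quadratic Poisson brackets of their 8 and 12 coefficients. The structure constants are polynomials in three numbers $J_\al$, placed according to a grading. That paper ends with three problems: to find the constants explicitly, to explain their expression through the $J_\al$, and to recover the structure of the phase space without elliptic functions. We treat all three for any number of generators. The main result concerns the last one. Under an open nondegeneracy condition, the shape of the brackets and the Jacobi identity alone produce the curve and lead to a complete list of algebras.

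The case of four generators is due to Sklyanin \cite{Skl}, and generalizations go back to Cherednik \cite{Cher} and to Odesskii and Feigin \cite{OF}. Hurtubise and Markman \cite{HM} studied the elliptic quadratic bracket and its integrable system for an arbitrary divisor of poles. Explicit brackets for simple poles are given in \cite{ChLOZ1,ChLOZ2}. Algebras of reflection type come from \cite{Skl2}; for the elliptic case see \cite{LOZ,MZ}. All these constructions start from a curve or an $r$-matrix.

In the converse direction, Belavin and Drinfeld \cite{BD} classify $r$-matrices, with the spectral parameter given in advance. Heisenberg-invariant quadratic brackets with at most six generators are classified in \cite{ORT}. For a different class of brackets, on ${\rm gl}(N)$, the question whether all of them come from $r$-matrices is raised in \cite{PS}. We use an idea of Odesskii and Sokolov \cite{OS}, who obtain families of Lie algebras from a quadratic bracket by a shift of the argument. They also construct elliptic families of Lie algebras that split into simple ideals at the zeros of a theta function. We reverse this construction and recover the curve from the simple ideals.

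\paragraph{Generalized Sklyanin algebras.}
Throughout, $(a,b,c,d)$ is a permutation of $(0,1,2,3)$ and $(\al,\be,\ga)$ is a cyclic permutation of $(1,2,3)$. Let $V=V_0\oplus V_1\oplus V_2\oplus V_3$ be a nonzero finite-dimensional complex vector space, and put $W_a=V_a^*$. The symmetric algebra $S(V)$ consists of the polynomials in $L=(L_0,L_1,L_2,L_3)$, $L_a\in W_a$.

\begin{defi}
A bracket of Sklyanin type is a skew-symmetric biderivation of $S(V)$ such that
\begin{equation}\label{shape}
\{V_a,V_a\}=0,\qquad \{V_a,V_b\}\subset V_cV_d .
\end{equation}
If it satisfies the Jacobi identity, we call $V$ a generalized Sklyanin algebra.
\end{defi}

Isomorphisms are linear Poisson maps that preserve each $V_a$. A product is a direct sum of such algebras with zero brackets between the summands. An algebra is \emph{simple} if it is not a nontrivial product.

For $s\in W_a$, the substitution $L_a=s$ turns the bracket into a bilinear operation $[\,,\,]_s$ on
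\[
\g_s=V_b\oplus V_c\oplus V_d .
\]
A bracket of Sklyanin type vanishes at the point $s$, and its linearization there is $\g_s\oplus V_a$ with $V_a$ central. So $\g_s$ is a Lie algebra if the bracket is Poisson.

\begin{defi}
An element $s\in W_a$ is regular if $\g_s$ is semisimple. The algebra $V$ is nondegenerate if each $W_a$ contains a regular element.
\end{defi}

This is an open condition: four Killing determinants must not vanish identically. For the Sklyanin algebra
\begin{equation}\label{skl}
\{S_\al,S_\be\}=S_0S_\ga,\qquad \{S_\al,S_0\}=(J_\ga-J_\be)S_\be S_\ga ,
\end{equation}
it says that $J_1,J_2,J_3$ are distinct, that is, that the elliptic curve is smooth.

In Section 2 we define algebras $\cA_n(J)$ and $\cB_n(J)$ with $4n$ generators, for all $n\ge1$ and all triples $J$ of distinct numbers. The algebras of \cite{Ch} are $\cA_2$ and $\cA_3$.

\begin{theor}\label{main}
Let $V$ be a nondegenerate generalized Sklyanin algebra.
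\begin{enumerate}
\item All $V_a$ have the same dimension $n$, called the size of $V$. There are $2n$ functionally independent quadratic Casimir functions, and the generic symplectic leaves have dimension $2n$. A basis of any $V_a$ is a completely integrable system on these leaves.
\item $V$ is a product of simple nondegenerate algebras in a unique way.
\item The simple nondegenerate algebras are exactly $\cA_n(J)$ and $\cB_n(J)$. Two of them are isomorphic if and only if they have the same $n$, the same differences $J_\al-J_\be$ and, for $n\geq2$, belong to the same series.
\end{enumerate}
\end{theor}

\begin{cor}\label{char}
A nondegenerate generalized Sklyanin algebra is isomorphic to some $\cA_n(J)$ if and only if its bracket $V_1\otimes V_2\to V_0\otimes V_3$ is bijective.
\end{cor}

The existence of the two series also follows from the known $r$-matrix constructions (Remarks \ref{remA} and \ref{remB}). The new assertion is that there are no others.

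\section{Two series of quadratic algebras}

\paragraph{A criterion for the Jacobi identity.}
Denote by $\pi_{ab}$ the bilinear form $(x,y)\mapsto\{x,y\}(L)$ on $V_a\times V_b$. It depends only on $L_c$ and $L_d$. We consider quadratic functions
\[
Q=Q_0+Q_1+Q_2+Q_3,\qquad Q_a\in S^2V_a ,
\]
and regard $Q_a$ also as a symmetric map $W_a\to V_a$. Then $dQ=2\sum_aQ_aL_a$.

\begin{lem}\label{crit}
Take a bracket of Sklyanin type with all $\dim V_a=n$. Suppose that for each $a$ and generic $s\in W_a$ it has Casimir functions $Q^1,\dots,Q^n$ such that
\begin{equation}\label{basic}
Q^i_as=0,\qquad Q^i_b=(x^i_b)^2,\qquad x^1_b,\dots,x^n_b\ \text{is a basis of}\ V_b\quad(b\ne a).
\end{equation}
Then the Jacobi identity holds. If, in addition, $\det\pi_{12}\not\equiv0$, the algebra is nondegenerate.
\end{lem}

\begin{pf}
Let (\ref{basic}) hold at $s\in W_0$. For $y\in V_\ga$, the equation $\{y,Q^i\}=0$ at $L_0=s$ reads $x^i_\al[y,x^i_\al]_s+x^i_\be[y,x^i_\be]_s=0$. So $[y,x_\al^i]_s=\la x^i_\be$ and $[y,x^i_\be]_s=-\la x^i_\al$ for some number $\la$. In particular, $[x^i_\al,x^j_\be]_s$ is a multiple of both $x^i_\ga$ and $x^j_\ga$. It follows that
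\begin{equation}\label{diag}
[x^i_\al,x^j_\be]_s=\delta^{ij}\la_i\,x^i_\ga ,
\end{equation}
with $\la_i$ independent of $\al$. Hence $\g_s$ is a Lie algebra. The same holds for the other $W_a$.

The Jacobiator $\Jac$ is a triderivation. It vanishes on three elements of one $V_a$, and $\Jac(V_a,V_a,V_b)\subset V_bV_cV_c+V_bV_dV_d$. The two parts are the Jacobiators of $\g_s$ for $s\in W_c$ and for $s\in W_d$, so they vanish. For $x\in V_1$ and $y\in V_2$, the equation $\Jac(x,y,Q^i)=0$ at $L_0=s$ now reduces to $x_3^i\Jac(x,y,x^i_3)=0$. Thus $\Jac(V_1,V_2,V_3)=0$, and similarly for the other triples.

By (\ref{diag}), the generic $\g_s$ with $s\in W_a$ is semisimple if and only if any one of $\pi_{bc},\pi_{cd},\pi_{db}$ is generically nondegenerate. Starting from $\pi_{12}$, we get semisimplicity for $a=0,3$. Then $\pi_{23}$ and $\pi_{31}$ give it for $a=1,2$.
\end{pf}

\paragraph{Fusion of $n$ points.}
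The functions $E_2$ and $\vf_\al$ attached to $J$ are defined in Appendix A. Let $L(z)=\sum_aL_a(z)\sigma_a$, where
\begin{equation}\label{lax}
L_0(z)=S_0+\sum_{k=1}^{n-1}S_0^kE_2^{(k-1)}(z),\qquad
L_\al(z)=\sum_{k=0}^{n-1}S_\al^k\vf_\al^{(k)}(z).
\end{equation}
Thus $W_a=H^0(\cL_a)$ for four pairwise non-isomorphic line bundles $\cL_a$ of degree $n$ with the same square. Take $r(z)=\sum_\al\vf_\al(z)\sigma_\al\otimes\sigma_\al$. Up to a constant factor, the exchange relation $\{L(z)\stackrel{\otimes}{,}L(w)\}=[r(z-w),L(z)\otimes L(w)]$ has the components $\{L_a(z),L_a(w)\}=0$ and
\begin{equation}\label{A}
\begin{aligned}
\{L_\al(z),L_\be(w)\}&=\vf_\al(z-w)L_0(z)L_\ga(w)-\vf_\be(z-w)L_\ga(z)L_0(w),\\
\{L_\al(z),L_0(w)\}&=\vf_\ga(z-w)L_\be(z)L_\ga(w)-\vf_\be(z-w)L_\ga(z)L_\be(w).
\end{aligned}
\end{equation}
The right-hand sides are regular at $z=w$. In each variable they have the same multipliers as the left-hand sides and poles of order at most $n$ on the lattice. So (\ref{A}) defines a bracket of Sklyanin type, which we denote by $\cA_n(J)$.

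\begin{predl}\label{propA}
$\cA_n(J)$ is a nondegenerate generalized Sklyanin algebra. The values of $\det L(z)=L_0(z)^2-\sum_\al L_\al(z)^2$ are Casimir functions.
\end{predl}

\begin{pf}
The terms of $\sum_\al L_\al(z)\{L_\al(z),L_0(w)\}$ cancel in pairs. Since the $\vf_\al$ are odd, (\ref{A}) also gives, with the argument $z-w$ omitted,
\begin{align*}
\{L_\ga(z),L_\be(w)\}&=\vf_\be L_\al(z)L_0(w)-\vf_\ga L_0(z)L_\al(w),\\
\{L_0(z),L_\be(w)\}&=\vf_\al L_\al(z)L_\ga(w)-\vf_\ga L_\ga(z)L_\al(w).
\end{align*}
So the six terms of $\{\det L(z),L_\be(w)\}$ cancel in pairs as well.

For $n=1$, taking residues in (\ref{A}) gives (\ref{skl}). For $n\ge2$, a generic $s\in W_a$ has $n$ simple zeros $z_i$ outside the lattice. The evaluations $L_b(z_i)$ form a basis of $V_b$, because $H^0(\cL_b\cL_a^{-1})=0$. Hence $Q^i=\det L(z_i)$ satisfy (\ref{basic}). At $L_0=s$ we have $\{L_1(z_i),L_2(z_j)\}=\delta_{ij}s'(z_i)L_3(z_i)$, so $\det\pi_{12}\not\equiv0$. Now apply Lemma \ref{crit}.
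\end{pf}

\begin{rem}\label{remA}
Formulas (\ref{A}) are unchanged by translation of $z$ and by multiplication of $L(z)$ by a scalar function. Every divisor of degree $n$ on an elliptic curve is linearly equivalent to an $n$-fold point. So the $2\times2$ algebras of \cite{HM,ChLOZ2} with a divisor of degree $n$ are isomorphic to algebras $\cA_n$.
\end{rem}

\paragraph{Structure constants and grading.}
Write
\[
L_a(z)=\sum_{k\ge-n}L_{a,k}z^k,\qquad \vf_\al(z)=z^{-1}+\sum_{j\ge0}f_{\al,j}z^j,\qquad E_2(z)=z^{-2}+\sum_{j\geq0}f_{0,j}z^j .
\]
The generators in (\ref{lax}) are
\begin{equation}\label{gen}
\begin{gathered}
S_\al^k=\frac{(-1)^k}{k!}L_{\al,-k-1},\qquad S_0^k=\frac{(-1)^{k-1}}{k!}L_{0,-k-1},\\
S_0=L_{0,0}-\sum_{k=1}^{n-1}(k-1)!\,f_{0,k-1}S_0^k .
\end{gathered}
\end{equation}
Conversely, $L_{0,-1}=0$, and for $l\ge0$
\begin{equation}\label{gen2}
L_{\al,l}=\sum_k\frac{(l+k)!}{l!}f_{\al,l+k}S^k_\al,\qquad
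L_{0,l}=\delta_{l0}S_0+\sum_k\frac{(l+k-1)!}{l!}f_{0,l+k-1}S^k_0 .
\end{equation}
As in \cite{Ch}, assign the weights $[S_0]=0$, $[S_a^k]=k+1$ and $[J_\al]=-2$.

\begin{predl}\label{const}
Let $(a,b,c,d;\mu,\nu)$ be $(\al,\be,0,\ga;\al,\be)$ or $(\al,0,\be,\ga;\ga,\be)$. For every $n$,
\begin{equation}\label{closed}
\begin{aligned}
\{L_{a,k},L_{b,l}\}={}&\sum_{j\ge0}\bigl(L_{c,k+j+1}L_{d,l-j}-L_{d,k+j+1}L_{c,l-j}\bigr)\\
&+\sum_{i,j\ge0}(-1)^j\binom{i+j}{j}\bigl(f_{\mu,i+j}L_{c,k-i}L_{d,l-j}-f_{\nu,i+j}L_{d,k-i}L_{c,l-j}\bigr),
\end{aligned}
\end{equation}
and both sums are finite. In the generators $S$, every structure constant is a homogeneous polynomial in $J_1,J_2,J_3$ with rational coefficients. The bracket has weight $-1$.
\end{predl}

\begin{pf}
Expanding (\ref{A}) for $|w|<|z|$ gives (\ref{closed}). By Appendix A, $f_{\al,j}$ and $f_{0,j}$ belong to $\mathbb Q[J]$ and have weights $-j-1$ and $-j-2$. By (\ref{gen}) and (\ref{gen2}), $L_{a,k}$ has weight $-k$. So every term on the right of (\ref{closed}) has weight $-k-l-1$.
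\end{pf}

For example, $f_{0,0}=\frac13(J_1+J_2+J_3)$ and $f_{\al,1}=\frac12(f_{0,0}-J_\al)$. For $n=2$ we get
\begin{gather*}
\{S^0_\al,S^0_\be\}=(S_0+J_\ga S_0^1)S^0_\ga,\qquad
\{S^1_\al,S^0_\be\}=(S_0+J_\al S_0^1)S^1_\ga,\\
\{S^1_\al,S^1_\be\}=-S_0^1S^0_\ga .
\end{gather*}
This is Table 1 of \cite{Ch}, with the opposite sign of $S_0^1$.

\paragraph{The second series.}
Let each $W_a$ be the space of polynomials $p_a(u)$ of degree less than $n$. Put
\[
P_0=p_0,\qquad P_\al=(u-J_\al)p_\al,\qquad \Bez(F,G)=\frac{F(u)G(v)-G(u)F(v)}{u-v}.
\]
Define $\cB_n(J)$ by $\{p_a(u),p_a(v)\}=0$ and
\begin{equation}\label{B}
\{p_\al(u),p_\be(v)\}=\Bez(P_\ga,P_0),\qquad \{p_\al(u),p_0(v)\}=\Bez(P_\ga,P_\be).
\end{equation}
For $n=1$ this is again (\ref{skl}).

\begin{predl}\label{propB}
$\cB_n(J)$ is a nondegenerate generalized Sklyanin algebra. The coefficients of $\Delta(u)=p_0(u)^2-\sum_\al(u-J_\al)p_\al(u)^2$ are Casimir functions.
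\end{predl}

\begin{pf}
Each equation $\{\Delta(u),p_a(v)\}=0$ is the identity
\[
F(u)\Bez(G,H)+G(u)\Bez(H,F)+H(u)\Bez(F,G)=0
\]
for the three polynomials $P_b$, $b\ne a$. Regard $\Delta$ as a binary form of degree $2n-1$ and put $J_0=\infty$. For generic $s\in W_a$, the values of $\Delta$ at $J_a$ and at the $n-1$ roots of $s$ satisfy (\ref{basic}). The form $\pi_{12}$ is the Bezout matrix of $P_3$ and $P_0$. It is invertible when $\deg P_3=n$ and these polynomials are coprime. Now apply Lemma \ref{crit}.
\end{pf}

\begin{rem}\label{remB}
In $\cA_{2n-1}(J)$, the fixed points of $L_0(z)\mapsto L_0(-z)$, $L_\al(z)\mapsto-L_\al(-z)$ are $L_0=p_0(E_2)$, $L_\al=\vf_\al\,p_\al(E_2)$. Averaging (\ref{A}) over this involution in the variable $w$ and using (\ref{add}) gives (\ref{B}). So $\cB_n$ is an algebra of reflection type, as in \cite{Skl2,LOZ}. We do not use this below.
\end{rem}

\paragraph{Invariants.}
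Transposing the brackets $\{V_\al,V_\be\}$ and $\{V_0,V_\ga\}$ gives a composition
\[
\Phi_\ga:\ W_0\otimes W_\ga\longrightarrow W_\al\otimes W_\be\longrightarrow W_0\otimes W_\ga .
\]

\begin{predl}\label{inv}
For $\cA_n(J)$, the operator $\Phi_\ga/(J_\al-J_\be)$ is the identity. For $\cB_n(J)$, it is a projection of rank $n(n+1)/2$, and the first arrow has the same rank.
\end{predl}

\begin{pf}
Write tensors as functions of two variables, and let $F^t$ be $F$ with the variables exchanged. For $\cA_n$ the two arrows are
\[
F\mapsto G=\vf_\al F-\vf_\be F^t,\qquad G\mapsto\vf_\be G^t-\vf_\al G .
\]
Their composition is multiplication by $\vf_\be^2-\vf_\al^2=J_\al-J_\be$.

For $\cB_n$ the first arrow is $F\mapsto\bigl((u-J_\ga)F^t-(v-J_\ga)F\bigr)/(u-v)$. This is a projection onto the symmetric polynomials. The second arrow comes from $\Bez(P_\al,P_\be)$ and multiplies a symmetric polynomial by $J_\al-J_\be$.
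\end{pf}

\section{Classification}

From now on $V$ is an arbitrary nondegenerate generalized Sklyanin algebra. The definitions are symmetric in the four indices, so a statement proved for one ordering holds for all.

By Lemma \ref{lie} in Appendix B, for regular $s\in W_0$ there are bases of the $V_\al$ with
\begin{equation}\label{so3}
[x^i_\al,x^j_\be]_s=\delta^{ij}x^i_\ga,\qquad i,j=1,\dots,n .
\end{equation}
Hence all $V_a$ have the same dimension $n$, and all $\pi_{ab}$ are generically nondegenerate.

\paragraph{Casimir functions and Hamiltonians.}
Let $K$ be the space of Casimir functions $Q=\sum_aQ_a$ with $Q_a\in S^2V_a$. For $s\in W_a$ put $K_s=\{Q\in K:Q_as=0\}$.

For $s\in W_0$, let $\{\,,\,\}_s$ be the Lie--Poisson bracket of $\g_s$ on $S(V_1\oplus V_2\oplus V_3)$. A derivation of this ring is \emph{of Euler type} if it maps each $V_\al$ into $V_\be V_\ga$. The derivations $X_h=\{h,\cdot\}$, $h\in V_0$, are of Euler type and form an $n$-dimensional space. By the Jacobi identity and $\{V_0,V_0\}=0$, they commute and are derivations of every $\{\,,\,\}_s$.

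\begin{predl}\label{cas}
\begin{enumerate}
\item[(i)] $\dim K=2n$, and an element of $K$ with two zero components is zero.
\item[(ii)] For regular $s\in W_a$, the space $K_s$ has a basis $Q^1(s),\dots,Q^n(s)$ with $Q_b^i=(x^i_b)^2$ for $b\neq a$, where the $x^i_b$ are as in (\ref{so3}).
\item[(iii)] $K=K_s\oplus K_t$ for generic $s\in W_a$ and $t\in W_b$.
\item[(iv)] For regular $s\in W_0$, a derivation of $\{\,,\,\}_s$ of Euler type that commutes with all $X_h$ is itself some $X_h$.
\end{enumerate}
\end{predl}

\begin{pf}
Let $\widetilde K$ be the space of quadruples of linear maps $Q_a:W_a\to V_a$, not necessarily symmetric, such that for all $b$
\begin{equation}\label{ker}
\sum_{a\ne b}\pi_{ba}(y,Q_aL_a)=0,\qquad y\in V_b .
\end{equation}
Its symmetric elements form $K$. If two components vanish, so do the others, because the $\pi_{ab}$ are generically nondegenerate. Let $\widetilde\cH$ be the space of triples $(Q_1,Q_2,Q_3)$ that satisfy (\ref{ker}) for $b=0$. Its symmetric elements form the space $\cH$ of functions in $\bigoplus_\al S^2V_\al$ annihilated by all $X_h$.

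We first show that $\dim\widetilde\cH\le2n$. Fix a regular $t\in W_3$ and impose the $n$ conditions $Q_3t=0$. Use the basis $x_0^i,x_1^i,x_2^i$ of $\g_t$, and denote coordinates in it by $(\cdot)^i$. For $L_3=t$ and $y=x_0^i$, equation (\ref{ker}) becomes
\[
x_2^i(L_2)\,(Q_1L_1)^i=x_1^i(L_1)\,(Q_2L_2)^i .
\]
So $Q_1=\sum\mu_i(x_1^i)^2$ and $Q_2=\sum\mu_i(x_2^i)^2$ for some constants $\mu_i$. If all $\mu_i$ vanish, then $Q_3=0$ by (\ref{ker}). This proves the bound.

Next fix a regular $s\in W_0$, and let $X$ be a derivation as in (iv). By Whitehead's lemma $H^1(\g_s,S^2\g_s)=0$, so $X=\{H,\cdot\}_s$ with $H$ quadratic. The automorphisms of $\g_s$ that change the signs of two of the $V_\al$ commute with $X$. Averaging over the group they generate, we may take $H\in\bigoplus_\al S^2V_\al$. Since $[X_h,X]=0$, the cubic polynomial $X_hH$ is a Casimir function of $\g_s$. All such functions are polynomials in the quadrics $\sum_\al(x^i_\al)^2$. Therefore $X_hH=0$ and $H\in\cH$.

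In particular, the image of the map $H\mapsto\{H,\cdot\}_s$ on $\cH$ contains all $X_h$. The $n$ quadrics $\sum_\al(x^i_\al)^2$ belong to $\cH$ and lie in the kernel. Comparing with the upper bound, we get $\cH=\widetilde\cH$ and $\dim\cH=2n$, and the image consists exactly of the $X_h$. This proves (iv).

For $H\in\cH$, the derivation $\{H,\cdot\}_s$ is linear in $s$. It therefore equals $X_{-2Q_0s}$ for a unique linear map $Q_0:W_0\to V_0$. This equality is (\ref{ker}) for $b\ne0$. So $\widetilde K\cong\cH$, and the components $Q_1,Q_2,Q_3$ of every element of $\widetilde K$ are symmetric. Permuting the indices shows that $Q_0$ is symmetric too. This proves (i).

For $Q\in K_s$, the sum $Q_1+Q_2+Q_3$ is a quadratic Casimir function of $\g_s$, and it determines $Q$. Since $\dim K_s\ge n$, we get (ii). Finally, $K_s\cap K_t=0$ if all $x_b^i(t)\ne0$, which gives (iii).
\end{pf}

By (iii), the differentials of the functions in $K$ span a space of dimension $2n$ at a generic point. The restriction of the Poisson tensor to $V_0\oplus V_1$ is generically nondegenerate. So the generic rank is $2n$, and the $n$ commuting functions in a basis of $V_0$ have independent Hamiltonian fields. This proves part 1 of Theorem \ref{main}.

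\paragraph{Simple factors.}
Call $U=\bigoplus_aU_a$, with $U_a\subset V_a$, an \emph{ideal} if $\{U_a,V_b\}\subset U_cU_d$ for all $a\neq b$. We have $U_cV_d\cap V_cU_d=U_cU_d$. So $U$ is an ideal if and only if $U_b\oplus U_c\oplus U_d$ is an ideal of $\g_s$ for each $a$ and generic $s\in W_a$.

\begin{lem}\label{split}
Every nonzero ideal is a nondegenerate algebra and a direct factor of $V$.
\end{lem}

\begin{pf}
An ideal of a semisimple Lie algebra is semisimple, so $U$ is nondegenerate. Put $U'_a=\{y\in V_a:\{y,U\}=0\}$. Then $U_a\cap U'_a=0$.

For $y\in V_0$, apply Proposition \ref{cas}(iv) for $U$ to the restriction of $X_y$ to $S(U_1\oplus U_2\oplus U_3)$. It gives $h\in U_0$ with $y-h\in U'_0$. Thus $V=U\oplus U'$. For regular $s$, the subspace $U'\cap\g_s$ is complementary to the ideal $U\cap\g_s$ and commutes with it. So it is the complementary ideal of $\g_s$, and $U'$ is an ideal of $V$.
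\end{pf}

Hence $V$ is a product of minimal ideals. A further minimal ideal would meet each of them trivially, so it would commute with $V$. This is impossible, and part 2 of Theorem \ref{main} follows.

\begin{lem}\label{uniq}
Let $V$ be simple. A bracket of Sklyanin type on $V$ for which all elements of $K$ are Casimir functions is a constant multiple of the given bracket.
\end{lem}

\begin{pf}
For regular $s\in W_a$, the second bracket has the form (\ref{diag}) in the basis (\ref{so3}). Let $\Theta_b(s)$ be the operator $x^i_b\mapsto\la_ix^i_b$ on $V_b$. The forms $\pi'_{bc}$ of the second bracket satisfy
\[
\pi'_{bc}(x,y)=\pi_{bc}(\Theta_b(L_a)x,y)=\pi_{bc}(\Theta_b(L_d)x,y).
\]
So $\Theta_b(L_a)=\Theta_b(L_d)$ for generic $L$. Thus $\Theta_b$ is a constant operator, the same for all $a\ne b$. For an eigenvalue $\la$, the spaces $\ker(\Theta_b-\la)$ form a nonzero ideal, which must be $V$.
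\end{pf}

\paragraph{Recovering the spectral parameter.}
Define
\[
Z=\{Q\in\mP(K):\ \operatorname{rank}Q_a\le1\ \text{for all}\ a\}.
\]
For $Q\in Z$ write $Q_a=x_a(Q)^2$. Call $Q\in Z$ a \emph{branch point of type $a$} if $Q_a=0$. Since $Z$ is cut out by quadrics, a line that contains three points of $Z$ lies in $Z$.

Proposition \ref{cas}(ii) gives the following fact.
\begin{itemize}
\item[(R)] If $s\in W_a$ is regular, $Q\in K_s$, and $Q_b$ has rank one for some $b\ne a$, then $Q$ is proportional to one of the $Q^i(s)$.
\end{itemize}
For a product, $K$ is the direct sum of the spaces $K$ of the factors, by dimension. A nonzero element of each summand has at least three nonzero components. This gives a second fact.
\begin{itemize}
\item[(P)] In a product, each point of $Z$ belongs to a single factor. So does each irreducible subset of $Z$.
\end{itemize}
Applying (P) to the curves formed by the values of $\det L(z)$ and $\Delta(u)$, we see that $\cA_n$ and $\cB_n$ are simple. By Proposition \ref{cas}(iii), these curves span $\mP(K)$. They are therefore an elliptic normal curve of degree $2n$ for $\cA_n$, $n\ge2$, and a rational normal curve of degree $2n-1$ for $\cB_n$.

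\begin{lem}\label{curve}
For regular $s\in W_a$, the hyperplane section $Z\cap\{Q_a(s,s)=0\}$ is the set $\{Q^1(s),\dots,Q^n(s)\}$. In particular, $\dim Z\le1$ and there are finitely many branch points.
\end{lem}

\begin{pf}
One inclusion follows from (R). For the other, let $a=0$. We must show that $Q^i_0(s)$ has rank at most one. Locally the simple ideals of $\g_s$, and hence the points $Q^i(s)$, depend holomorphically on $s$.

Suppose that one of the lines $\mC x^i_\al(s)$ is not constant, say for $\al=3$. The non-regular elements of $W_3$ form a proper closed subset, which contains only finitely many hyperplanes. So for a dense set of $s$ there is a regular $t\in W_3$ on which $x_3^i(s)$ vanishes. By (R), $Q^i(s)$ is then proportional to some $Q^j(t)$, whose $0$-component has rank one. The bound holds for all $s$ by continuity.

If all three lines are constant, then by Proposition \ref{cas}(i) the point $Q^i(s)$ stays on a fixed projective line. The fibres of $s\mapsto Q^i(s)\in\mP(K)$ then have codimension at most one. Each fibre lies in the kernel of the corresponding $Q_0^i$, so again the rank is at most one.
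\end{pf}

Together with (R), this shows that a Casimir function in $K$ with one zero component and one component of rank one is a branch point.

Let $C\subset Z$ be an irreducible curve, and let $M$ be the pullback of $\cO(1)$ to its normalization. The map $x_a$ extends to a morphism from the normalization to $\mP(V_a)$, given by a line bundle $\cL_a$ of degree $m_a\ge0$. Along $C$ we have
\[
Q_a=D_ax_a^2,\qquad 0\neq D_a\in H^0(M\cL_a^{-2}),\qquad \deg C=2m_a+\delta_a,
\]
where $\delta_a$ is the number of zeros of $D_a$, counted with multiplicity. These zeros lie over the branch points of type $a$, and different $D_a$ have no common zeros. Let $r_a$ be the number of branch points of type $a$ on $C$, so that $r_a>0$ exactly when $\delta_a>0$. Let $V_a(C)\subset V_a$ and $K(C)\subset K$ be the linear spans of $x_a(C)$ and of $C$.

By Lemma \ref{curve} and Bertini's theorem, for generic $s\in W_a$ the $n$ points $Q^i(s)$ consist of all branch points of type $a$ and of $m_a$ further points on each curve. Proposition \ref{cas} therefore gives, for $a\ne b$,
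\begin{equation}\label{ineq}
m_a+r_a\le\dim V_b(C)\le h^0(\cL_b),\qquad \dim K(C)\ge m_a+r_a+m_b+r_b .
\end{equation}
If the first inequality is always an equality, then $\bigoplus_bV_b(C)$ is an ideal. Indeed, its intersection with $\g_s$ is the sum of the simple ideals attached to the points of $C$. Note also that if two of the $m_a$ vanish, then $C$ is a line, by Proposition \ref{cas}(i).

Call $C$ \emph{good} if it has positive geometric genus or odd degree.

\begin{predl}\label{good}
If $V$ is simple and $Z$ contains a good curve, then $V$ is isomorphic to some $\cA_n(J)$ or $\cB_n(J)$.
\end{predl}

\begin{pf}
Suppose that $C$ has genus $g\ge1$. At least three of the $m_b$ are positive, and for these $2\le h^0(\cL_b)\le m_b$. By (\ref{ineq}) the fourth is positive too. Then (\ref{ineq}) shows that all $m_a$ equal one number $m\geq2$, all $r_a$ vanish, and $\dim V_a(C)=h^0(\cL_a)=m$. By simplicity, $m=n$ and $W_a=H^0(\cL_a)$. Moreover $M\cong\cL_a^2$ and $K(C)=K$, so $h^0(M)\ge2n=\deg M$. The theorems of Riemann--Roch and Clifford force $g=1$.

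The zeros of a generic section of $\cL_a$ impose independent conditions on $H^0(\cL_b)$. So the $\cL_a$ are pairwise non-isomorphic, and the $\cL_\al\cL_0^{-1}$ are the three line bundles of order two. Choose the origin $o$ so that $\cL_0=\cO(n\cdot o)$. After rescaling the $W_a$, the space $K$ is spanned by the values of $\det L(z)$ for some $\cA_n(J)$.

Now suppose that $C$ is rational of odd degree. Then all $\delta_a$ are odd, so $r_a\ge1$. By (\ref{ineq}), all $m_a$ equal one number $m$, all $r_a$ equal $1$, and $\dim V_a(C)=m+1$. Hence $n=m+1$, $W_a=H^0(\cO(m))$, $K(C)=K$, and all $\delta_a$ equal one number $\delta$.

If $m=0$, then $C=\mP(K)$ is a line and $\delta=1$. If $m>0$, the space $K^*\subset H^0(M)$ has dimension $2m+2$ and contains
\[
D_0H^0(\cO(2m))+D_1H^0(\cO(2m)).
\]
Since $D_0$ and $D_1$ are coprime, this sum has dimension $2m+1+\min(\delta,2m+1)$. So again $\delta=1$. Place the four zeros of the $D_a$ at $\infty,J_1,J_2,J_3$. After rescaling the $W_a$, the space $K$ is spanned by the values of $\Delta(u)$ for $\cB_n(J)$.

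In both cases Lemma \ref{uniq} shows that the bracket of $V$ is $\la$ times the standard one, with $\la\neq0$. This factor is absorbed by $J\mapsto\la^2J$. For $\cA_n$ one uses $\vf_\al(z;\la^2J)=\la\vf_\al(\la z;J)$. For $\cB_n$ one rescales $u$ by $\la^2$ and $p_0$ by $\la$.
\end{pf}

\paragraph{Existence of a good curve.}

\begin{predl}\label{exist}
If $V$ is simple, then $Z$ contains a good curve.
\end{predl}

\begin{pf}
We use induction on $n$. By the preceding results, we may assume that every nondegenerate algebra of smaller size is a product of algebras $\cA_k$ and $\cB_k$. Suppose that every curve in $Z$ is rational of even degree. In particular, $Z$ contains no line.

\medskip\noindent
\textbf{Case 1: some curve $C$ has all $m_a>0$.} Then $n\ge2$.

\emph{Reduction to $n=2$.} Take a generic point $Q^\circ=\sum_ax_a^2$ of $C$. The identity $\sum_ax_a\{x_a,y\}=0$ shows that $x_0,\dots,x_3$ generate a Poisson ideal of $S(V)$. So $\bar V=\bigoplus_aV_a/\mC x_a$ is a generalized Sklyanin algebra, with $\bar W_a=x_a^\perp$.

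Since $x_a$ moves along $C$, a generic $s\in x_a^\perp$ is regular for $V$. By Lemma \ref{curve} we may write $Q^\circ=Q^n(s)$. Then $\bar\g_s$ is the quotient of $\g_s$ by its $n$-th simple ideal. So $\bar V$ is nondegenerate, and $Q^1(s),\dots,Q^{n-1}(s)$ restrict to the distinguished basis of $\bar K_s$.

By Proposition \ref{cas}(iii), the restriction $K\to\bar K$ is onto. Its kernel has dimension two, so it is spanned by $Q^\circ$ and the tangent vector $2\sum_ax_a\dot x_a$ of $C$. Here $\dot x_a\notin\mC x_a$, by genericity. Hence the tangent line meets $Z$ only at $Q^\circ$, and the restriction of a point of $C$ vanishes to order exactly two at $Q^\circ$.

Suppose that $\bar V$ has a simple factor of size at least two. Its standard curve $\bar C$ is good and has $m_0>0$. A generic point of $\bar C$ lies in $\bar K_s$ for some $s\in x_0^\perp$ that is regular for $V$. By Lemma \ref{curve}, it is then the restriction of exactly one point of $Z$. So some curve $C'\subset Z$ projects birationally onto $\bar C$. Thus $\bar C$ is rational, of degree $\deg C'$ if $C'\ne C$ and of degree $\deg C-2$ if $C'=C$. Both numbers are even, a contradiction.

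So all simple factors of $\bar V$ have size one. By (P), the image of $C$ belongs to one factor $\bar U$. Since $\dim V_a(C)\geq 2$, the space $V_a(C)$ is the two-dimensional preimage of $\bar U_a$. Hence $\bigoplus_{b\ne a}V_b(C)$ is an ideal of $\g_s$ for regular $s\in x_a^\perp$. As $Q^\circ$ varies, these $s$ fill a dense subset of $W_a$. So $\bigoplus_aV_a(C)$ is an ideal of $V$, and $n=2$.

Now $\mP(K)=\mP^3$. Each map $K\to S^2V_a$ is onto, and its kernel is a point $O_a$. The four points are distinct by Proposition \ref{cas}(i). The set $Z$ is the intersection of the four irreducible quadric cones $\Gamma_a=\{\det Q_a=0\}$ with vertices $O_a$. So $\deg C$ is $4$ or $2$.

\emph{Degree four.} Here $C$ is the complete intersection of $\Gamma_0$ and $\Gamma_1$, so all four cones lie in one pencil. If $O_0\in\Gamma_1$ and $O_1\in\Gamma_0$, the line $O_0O_1$ would lie in $C$. So we may assume $O_0\notin\Gamma_1$. Then the discriminant of the pencil has a simple zero at $\Gamma_0$ and is not identically zero. It has four distinct zeros, so $C$ is a smooth elliptic quartic. This is a contradiction.

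\emph{Degree two.} Here $m_a=1$ and $\delta_a=0$. We can identify all $V_a$ with $\mC^2$ so that $K(C)$ consists of the Casimir functions with four equal components. Take $R\in K\setminus K(C)$. Its components $R_a\in S^2\mC^2$ are pairwise distinct, by Proposition \ref{cas}(i). Subtracting an element of $K(C)$, assume $R_0=0$.

For generic $s=(s_1,s_2)\in W_0$ put $x=(s_2,-s_1)$. The two points $Q^i(s)$ are $x^2\in K(C)$ and $R+\mu x^2$, for some number $\mu$ depending on $s$. Therefore
\[
0=\det(R_\al+\mu x^2)=\det R_\al+\mu R_\al(s,s),\qquad \al=1,2,3.
\]
If one of the $\det R_\al$ is nonzero, then all are, and $R_1/\det R_1=R_2/\det R_2$. Taking determinants gives $R_1=R_2$, which is false. So each $R_\al-R_0$ has rank one, and by symmetry so does each $R_a-R_b$. Hence all $R_\al$ are multiples of a single square $v^2$. The line through $R$ and $v^2\in K(C)$ then lies in $Z$, a contradiction.

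\medskip\noindent
\textbf{Case 2: every curve has some $m_a=0$.} This includes the possibility that $Z$ is finite.

We first note that two distinct points of $Z$ cannot have proportional nonzero $a$-components and also proportional nonzero $b$-components. Otherwise their combination with zero $a$-component would have a $b$-component of rank one. It would be a third point of $Z$ on the line through them.

Since there are no lines, each curve has exactly one vanishing $m_a$. Call this $a$ the type of the curve. For a curve $C$ of type $0$, (\ref{ineq}) gives $m_\al=1$ and $\delta_\al=0$. So $C$ is a conic
\[
Q(z)=D(z)x_0^2+\sum_\al x_\al(z)^2,\qquad x_\al(z)=u_\al+zv_\al,\qquad z\in\mP^1,
\]
where $u_\al,v_\al$ are independent and $D$ is a nonzero binary quadratic form. Put $\omega=u_2v_3-v_2u_3$.

For $y\in V_1$, the equation $\{y,Q(z)\}=0$ shows that $\{y,x_0\}\in x_2(z)V_3+V_2x_3(z)$ for generic $z$. So $\{y,x_0\}$ vanishes on the irreducible quadric $\omega=0$, and
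\begin{equation}\label{e}
\{y,x_0\}=y(e)\,\omega,\qquad y\in V_1,
\end{equation}
for some $e\in W_1$. Define a linear map on $K$ by $\varepsilon_C(Q)=Q_1e$. It has two properties.

\emph{(a) $\varepsilon_C$ vanishes on $Z\setminus C$, and hence on every other conic.} Let $Q=\sum_ay_a^2\in Z$ with $y_1(e)\ne0$. Then $\{x_0,Q\}=0$ and (\ref{e}) give $\omega\in y_2V_3+V_2y_3$. The tensor $\omega\in V_2\otimes V_3$ has rank two. So $y_2$ and $y_3$ are nonzero multiples of $x_2(z)$ and $x_3(z)$ for one and the same $z$. By the remark above, $Q=Q(z)$.

\emph{(b) $D$ has two simple zeros, and $\varepsilon_C\neq0$ at both branch points.} Choose the coordinate so that a given zero is $z=0$. Then $u_1,u_2,u_3$ span a simple ideal of $\g_s$ for all regular $s\in W_0$. Hence $\{u_1,V_2\}\subset V_0u_3$, $\{u_1,V_3\}\subset V_0u_2$, and $\{u_1,u_2\}=hu_3$ with $0\ne h\in V_0$. From $\{u_1,Q(0)\}=0$ we get $\{u_1,u_3\}=-hu_2$. Now $\{u_1,Q'(0)\}=0$ gives
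\[
D'(0)\,x_0\{u_1,x_0\}=h\omega+h'u_2u_3
\]
for some $h'\in V_0$. The right-hand side is nonzero. So $D'(0)\ne0$ and $u_1(e)\ne0$.

It follows that $\varepsilon_C$ has rank two on $K(C)$. Its kernel there is the point $\nu_C\in C$ at which $x_1(z)$ vanishes on $e$. This point is not a branch point, and the two branch points of $C$ lie on no other conic. Define $\varepsilon_C$ and $\nu_C$ in the same way for the conics of all types.

\emph{Counting.} Let $N_a$ be the family of points $\nu_C$ for the conics of type $a$. Let $I_a$ be the set of branch points of type $a$ that lie on no conic, and put $F_a=N_a\cup I_a$. If there are $\kappa$ conics in all, counting the points $Q^i(s)$ gives
\[
n=(\kappa-|N_a|)+2|N_a|+|I_a| .
\]
So each $F_a$ has $k=n-\kappa$ elements. Here $k>0$, since $k=0$ would give $\kappa=n=0$. By (a) and (b), the common kernel $K'$ of the maps $\varepsilon_C$ has dimension at most $2n-2\kappa=2k$. It contains all the $F_a$.

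For each $b\ne0$,
\begin{equation}\label{indep}
\text{the vectors }x_0(Q),\ Q\in N_0\cup F_b,\text{ are linearly independent.}
\end{equation}
To see this, take the basis of $V_0$ attached to a generic $t\in W_b$. It contains the constant vector $x_0$ of each conic of type $0$, and $x_0(Q)$ for each $Q\in I_b$. It also contains the vectors $x_0$ of the two branch points of each conic $C$ of type $b$. These two span $V_0(C)$, which contains $x_0(\nu_C)\neq0$. This proves (\ref{indep}).

The set $I_0$ is linearly independent and is annihilated by $Q\mapsto Q_0$. With (\ref{indep}), this shows that $F_0\cup F_b$ is a basis of $K'$. By symmetry, so is every $F_a\cup F_b$. On $K'$, the map $Q\mapsto Q_0$ thus has kernel spanned by $I_0$. Its image is spanned by the squares of the independent vectors $x_0(Q)$, $Q\in N_0\cup F_1$.

Take $R\in F_2$. Since $R_0$ has rank one, after scaling we have $R_0=Q_0$ for some $Q\in N_0\cup F_1$. By (\ref{indep}) with $b=2$, this $Q$ lies in $F_1$. Hence $F_2$ lies in the span of $F_1\cup I_0$, and so does all of $K'$. This forces $N_0=\emptyset$. By symmetry there are no conics at all.

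Then $Q$ and $R$ are branch points of types $1$ and $2$. The Casimir function $R-Q$ has zero $0$-component, and its $1$-component $R_1$ has rank one. So it is a third point of $Z$ on the line through $Q$ and $R$. This line lies in $Z$, which is the final contradiction.
\end{pf}

Propositions \ref{good} and \ref{exist} show that every simple nondegenerate algebra is an $\cA_n(J)$ or a $\cB_n(J)$. By Proposition \ref{inv}, the isomorphism class determines the differences $J_\al-J_\be$ and, for $n\ge2$, the series. A common shift of the $J_\al$ leaves (\ref{A}) unchanged and amounts to a shift of $u$ in (\ref{B}). This completes the proof of Theorem \ref{main}.

Corollary \ref{char} also follows. The map $V_1\otimes V_2\to V_0\otimes V_3$ has a kernel for every nontrivial product. By Proposition \ref{inv}, it is bijective for $\cA_n$ and is not bijective for $\cB_n$ with $n\geq2$.

\section{Conclusion}

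The simple nondegenerate algebras of size $n\ge2$ are compared in Table 1. For $n=1$ both series give the Sklyanin algebra.

\begin{center}
Table 1. \ The two series

\medskip
\begin{tabular}{|l|c|c|}
\hline
 & $\cA_n(J)$ & $\cB_n(J)$\\
\hline
brackets & (\ref{A}), (\ref{closed}) & (\ref{B})\\
Hamiltonians & $S_0,S_0^1,\dots,S_0^{n-1}$ & coefficients of $p_0$\\
Casimir functions & $\det L(z)$ & $\Delta(u)$\\
curve in $\mP(K)$ & elliptic, degree $2n$ & rational, degree $2n-1$\\
branch points & none & four\\
rank of $\Phi_\ga$ & $n^2$ & $n(n+1)/2$\\
\hline
\end{tabular}
\end{center}

Thus the elliptic dependence of the fused systems can be read off from their structure constants. The spectral parameter runs over a curve of Casimir functions that are sums of four squares, and the differences $J_\al-J_\be$ are the eigenvalues of the operators $\Phi_\ga$.

Our argument does not classify degenerate algebras, such as those with coinciding $J_\al$. It also uses the shape (\ref{shape}), which is special to $2\times2$ Lax operators. We leave the corresponding problem for $N\times N$ matrices open.

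\section{Appendix}

\subsection{Appendix A. Elliptic functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $J_1,J_2,J_3$ be distinct, with mean $\bar J$. There is a unique lattice $\Lambda$ whose Weierstrass function satisfies $(\wp')^2=4\prod_\al(\wp+\bar J-J_\al)$. Put
\begin{equation}
E_2=\wp+\bar J,\qquad \vf_\al^2=E_2-J_\al,\qquad \vf_\al(z)\sim1/z .
\end{equation}
For $\Lambda=\mathbb Z+\tau\mathbb Z$ and a suitable $\bar J$, these are the functions used in \cite{Ch}.

The $\vf_\al$ are odd meromorphic functions with simple poles on $\Lambda$. Their multipliers are the three nontrivial characters $\chi_\al:\Lambda\to\{\pm1\}$. They satisfy $\vf_\al'=-\vf_\be\vf_\ga$ and the addition formula
\begin{equation}\label{add}
\vf_\al(z-w)=\frac{\vf_\al(z)\vf'_\al(w)+\vf'_\al(z)\vf_\al(w)}{E_2(z)-E_2(w)} .
\end{equation}

Put $\chi_0=1$. The functions with multiplier $\chi_a$ and poles of order at most $n$ on $\Lambda$ are the sections of a line bundle $\cL_a$ of degree $n$ on $\mC/\Lambda$. The functions in (\ref{lax}) form bases of these $n$-dimensional spaces.

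The Laurent coefficients of $\wp$ are rational polynomials in $g_2$ and $g_3$. So those of $E_2$ and of $\vf_\al=z^{-1}\bigl(z^2(E_2-J_\al)\bigr)^{1/2}$ lie in $\mathbb Q[J]$. Their homogeneity follows from
\begin{equation}
E_2(z;\la^2J)=\la^2E_2(\la z;J),\qquad \vf_\al(z;\la^2J)=\la\,\vf_\al(\la z;J).
\end{equation}

\subsection{Appendix B. The Lie algebras $\g_s$}

\begin{lem}\label{lie}
Let $\g=V_1\oplus V_2\oplus V_3$ be a semisimple Lie algebra with $[V_\al,V_\al]=0$ and $[V_\al,V_\be]\subset V_\ga$. Then the $V_\al$ have bases that satisfy (\ref{so3}).
\end{lem}

\begin{pf}
The three involutions with fixed spaces $V_\al$ generate a Klein four-group of automorphisms with no nonzero fixed vector. This group preserves each simple ideal. Otherwise the stabilizer of the ideal would have order at most two. It would fix a nonzero vector of the ideal, since $-1$ is not an automorphism of a simple Lie algebra. The sum over the orbit of this vector would be nonzero and fixed by the whole group.

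So we may assume that $\g$ is simple, of rank $r$. The fixed subalgebra of an involution is reductive in $\g$. Being abelian, each $V_\al$ consists of semisimple elements, so $\dim V_\al\le r$. Thus $\dim\g\le3r$, which forces $\g={\rm sl}(2,\mC)$ and $\dim V_\al=1$. The three structure constants are nonzero, and rescaling makes them equal to $1$.
\end{pf}

\end{document}
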